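\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\R}{R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{THE RESTRICTED PICARD FUNCTOR\\ VIA DESCENT IN CODIMENSION ONE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rosengarten's theorem that the Picard functor of a regular scheme of finite type over a field, tested on smooth schemes, is the quotient of a smooth group scheme by a lattice. We descend line bundles along an alteration over an open set that contains every codimension-one point of a normal compactification. Over such a set, descent data are parametrized by a scheme of finite type for elementary reasons, in every characteristic.
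\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By theorems of Grothendieck, Murre and Oort, the line bundles on a proper scheme over a field are parametrized by a group scheme. For open varieties this fails if arbitrary test schemes are allowed. Achet, at the suggestion of Raynaud, allowed only smooth test schemes. He showed that the resulting functor is representable for those forms of affine space that have a regular compactification \cite[Th.\,1.1]{achet}.

\begin{definition}
Let $X$ be a scheme over a field $K$. Its {\em restricted Picard functor} $\Pic^+_{X/K}$ is the \'etale sheaf on the category of smooth $K$-schemes associated to the presheaf $T \mapsto \Pic(X \times_K T)$.
\end{definition}

Deleting a divisor from a smooth projective variety divides its Picard group by the classes of the components of the divisor, and these need not generate a closed subgroup of the Picard scheme. In general one can therefore only hope for a quotient of a group scheme by a finitely generated group. Rosengarten proved that this always holds for regular schemes. In the statement, $G^t$ denotes the union of those components of $G$ that have finite order in $G/G^0$.

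\begin{theorem}[{\cite[Th.\,1.3]{ros}}]
\label{main}
Let $X$ be a regular scheme of finite type over a field $K$. There exist a smooth commutative $K$-group scheme $G$ with finitely generated component group, and an \'etale $K$-group scheme $E \subset G^t$ with $E(K_s)$ free abelian of finite rank, such that
\[
\Pic^+_{X/K} \simeq G/E
\]
as sheaves on the smooth-\'etale site of $\Spec(K)$. The group $G^0$, with its map to $\Pic^+_{X/K}$, is unique up to unique isomorphism.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. We do not assume $X$ to be separated or geometrically reduced, and we use no result of \cite{ros}. For the structure of $G^0$ and for applications, see \cite[\S6]{ros} and \cite[\S2]{ros26}.

Let us first recall the original proof, the only earlier one that we know in this generality. It starts from a refined form of de Jong's theorem \cite[Cor.\,5.15]{dj2}, and shrinks $X$ until the alteration $Y \to X$ is a Galois cover followed by a finite flat radicial one. The Galois cover is treated with sheaves of group cohomology \cite[\S2]{ros}. The radicial cover is the main difficulty. The ring of functions on $Y \times_X Y$ is in general infinite-dimensional and non-reduced, so descent data might have poles of unbounded order at infinity. In \cite[\S\S3--4]{ros} a bound is extracted from the cocycle condition, and the required group is then assembled from bounded pieces as an algebraic space.

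Our proof enlarges $X$ instead. Whether the theorem holds for $X$ depends only on its birational class. We may thus replace $X$ by a regular open subscheme $U$ of a normal projective model $\Xb$, with complement of codimension at least two. Any alteration $\Yb \to \Xb$ is finite flat in codimension one, so we can choose $U$ to make it finite flat over $U$. Let $Y$ be the preimage of $U$. Every vector bundle on $U$ has a finite-dimensional space of sections. The same is then true on $Y \times_U Y$, however non-reduced this scheme may be, and there are no poles left to bound. The line bundles on $\Yb$ equipped with a descent datum over $U$ form a group scheme that is affine and of finite type over the Picard scheme of $\Yb$. The group $G$ is obtained from it by elementary operations.

Consequently we need neither the Galois step nor the radicial step, and algebraic spaces do not appear. The deep inputs are de Jong's theorem, in its basic form over an algebraically closed field, and the existence of the Picard scheme of a smooth projective variety together with the theorem of the base. The original proof relies on these as well.

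Several ingredients have precedents. The plan of combining an alteration with flat descent is Rosengarten's, and flatness in codimension one over a normal compactification occurs within his estimate of poles \cite[Prop.\,4.4]{ros}. Our formal Lemmas \ref{discrete}, \ref{open} and \ref{normalform} and Proposition \ref{unique} are versions of \cite[Lems.\,2.9, 2.10, 5.1, 5.2, Prop.\,5.6]{ros}, which we prove again. Kindler \cite[\S2]{kindler} used flatness of alterations in codimension one to descend individual line bundles. Lemma \ref{sections} is a variant of a result of Grothendieck \cite[Cor.\,7.7.8]{ega}; Baranovsky \cite[Cor.\,14]{baranovsky} has a similar statement for complements of codimension at least three. For proper schemes, comparing Picard functors along a surjection is classical \cite[Exp.\,XII]{sga6}. Our contribution is the observation that this classical method applies directly over $U$.

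The paper is organized as follows. In \S\ref{descentsection} we represent the functor of descent data. In \S\ref{opensection} we show that the problem is birational. In \S\ref{mainsection} we prove Theorem \ref{main}.

\subsection{Notation And Conventions}

We write $K_s \subset \Kb$ for separable and algebraic closures of $K$. Unmarked products are over $K$. A {\em sheaf} without further qualification is an abelian sheaf on the smooth-\'etale site of $\Spec(K)$. A {\em $K$-group} is a commutative group scheme locally of finite type over $K$, and we use the same letter for the sheaf that it defines.

For a $K$-group $G$, put $\pi_0(G) := G(\Kb)/G^0(\Kb) = (G/G^0)(K_s)$. A homomorphism $H \to G$ of finite type induces a map $\pi_0(H) \to \pi_0(G)$ with finite kernel. Hence finite generation of $\pi_0(G)$ is inherited by $K$-groups of finite type over $G$. It is also inherited by quotients of $G$.

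We use the following standard results.
\begin{itemize}
\item[(A)] An integral projective scheme over an algebraically closed field is the image of a smooth connected projective scheme of the same dimension \cite[Th.\,4.1]{dj1}.

\item[(B)] Let $\Yb$ be smooth, projective and geometrically connected over a field $L$, and let $y \in \Yb(L)$. For any $L$-scheme $T$, a line bundle on $\Yb \times_L T$ equipped with a trivialization along $y \times_L T$ has no nontrivial automorphisms. The functor of isomorphism classes of such objects is represented by an $L$-group $\Pic_{\Yb/L}$ \cite[\S9.2, Th.\,9.4.8]{kleiman}, and $\pi_0(\Pic_{\Yb/L})$ is finitely generated \cite[Exp.\,XIII, Th.\,5.1]{sga6}.

\item[(C)] If $L/K$ is a finite extension and $Q$ is an $L$-group, then $T \mapsto Q(T_L)$ is represented by a $K$-group $\R_{L/K}(Q)$, which is of finite type if $Q$ is \cite[\S7.6, Th.\,4, Prop.\,5]{blr}. (The components of $Q$ are quasi-projective, so these results apply.)

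\item[(D)] The fppf quotient of a $K$-group $G$ by a closed subgroup $N$ is a $K$-group, smooth if $G$ is. A homomorphism $u\colon R \to G$ of $K$-groups with $R$ of finite type identifies $R/\ker(u)$ with a closed subgroup of $G$ \cite[VI$_{\rm A}$, Th.\,3.2; VI$_{\rm B}$, Cor.\,1.4.2]{sga3}. If $N$ is smooth, then $G \to G/N$ is a smooth surjection and so has sections \'etale locally. In that case $G/N$ is also the quotient in our category of sheaves.

\item[(E)] Every $K$-group has a smooth closed subgroup that defines the same sheaf \cite[Lem.\,C.4.1, Rem.\,C.4.2]{cgp}.

\item[(F)] Fppf descent is effective for line bundles \cite[\S6.1, Th.\,4]{blr} and for separated \'etale morphisms \cite[Tag 02W8]{stacks}.
\end{itemize}

\section{Descent through finite flat covers}
\label{descentsection}

In this section $\Xb$ is a normal integral projective $K$-scheme, and $U \subset \Xb$ is an open subscheme whose complement has codimension at least two. We show that descent data along a finite flat cover of $U$ are parametrized by a scheme of finite type. This rests on the following lemma.

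\begin{lemma}
\label{sections}
Let $Z \to U$ be finite flat, let $S$ be locally of finite type over $K$, and let $\mathscr{E}$ be a vector bundle on $Z \times S$. The functor $T \mapsto \Gamma(Z \times T, \mathscr{E}_T)$ on $S$-schemes is represented by a scheme that is affine and of finite type over $S$. Moreover, $\Gamma(Z, \calO_Z)$ is finite-dimensional over $K$.
\end{lemma}

\begin{proof}
The pushforward of $\mathscr{E}$ to $U \times S$ is a vector bundle whose formation commutes with base change, so it suffices to treat vector bundles on $U \times S$. The functor is a Zariski sheaf, so we may take $S$ and $T = \Spec(C)$ to be affine.

Fix an ample line bundle $\calO(1)$ on $\Xb$. Its pullback to the Noetherian scheme $U \times S$ is ample, so there is a presentation
\[
\calO(-b)^{\oplus n} \longrightarrow \calO(-a)^{\oplus m} \longrightarrow \mathscr{E}^{\vee} \longrightarrow 0.
\]
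Pull it back to $U \times T$ and take homomorphisms into $\calO$. Since $C$ is flat over $K$, this gives an exact sequence, functorial in $C$,
\begin{equation}
\label{linear}
0 \longrightarrow \Gamma(U \times T, \mathscr{E}_T) \longrightarrow \Gamma(U, \calO(a))^{\oplus m} \otimes_K C \longrightarrow \Gamma(U, \calO(b))^{\oplus n} \otimes_K C.
\end{equation}
By normality and the codimension assumption, $\Gamma(U, \calO(i)) = \Gamma(\Xb, \calO(i))$ for all $i$, and this space is finite-dimensional. Our functor is therefore the closed subscheme of an affine space over $S$ defined by finitely many linear equations. The last assertion follows from (\ref{linear}) with $S = T = \Spec(K)$ and $\mathscr{E}$ the pushforward of $\calO_Z$.
\end{proof}

\begin{proposition}
\label{descent}
Let $f\colon Y \to U$ be finite, flat and surjective, let $S$ be locally of finite type over $K$, and let $\mathscr{M}$ be a line bundle on $Y \times S$. Consider the functor that sends an $S$-scheme $T$ to the set of isomorphism classes of pairs $(\mathscr{L}, \alpha)$, where $\mathscr{L}$ is a line bundle on $U \times T$ and $\alpha\colon f^*\mathscr{L} \xrightarrow{\sim} \mathscr{M}_T$. This functor is represented by a scheme that is affine and of finite type over $S$.
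\end{proposition}

\begin{proof}
Let $Y_i$ be the $i$-fold fiber power of $Y$ over $U$; it is finite flat over $U$. Write $p_j$ and $p_{jk}$ for the projections and $\Delta\colon Y \to Y_2$ for the diagonal. By (F), the isomorphism classes of pairs correspond to descent data on $\mathscr{M}_T$. These are the homomorphisms $\theta\colon p_1^*\mathscr{M}_T \to p_2^*\mathscr{M}_T$ on $Y_2 \times T$ that satisfy
\begin{equation}
\label{cocycle}
\Delta^*\theta = \mathrm{id}, \qquad p_{23}^*\theta \circ p_{12}^*\theta = p_{13}^*\theta.
\end{equation}
Such a $\theta$ is automatically invertible, as one sees by pulling the second equation back along $(y, y') \mapsto (y, y', y)$.

For $i = 1, 2, 3$, Lemma \ref{sections} shows that the homomorphisms $p_1^*\mathscr{M}_T \to p_i^*\mathscr{M}_T$ on $Y_i \times T$ are parametrized by a scheme $S_i$ that is affine and of finite type over $S$. By Yoneda's lemma, the two sides of the equations (\ref{cocycle}) define two $S$-morphisms $S_2 \to S_1 \times_S S_3$. Our functor is their equalizer, which is a closed subscheme of $S_2$.
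\end{proof}

\section{Restriction to open subschemes}
\label{opensection}

In this section we compare the restricted Picard functor of a regular scheme with that of a dense open subscheme. The term ``almost-representable'' is taken from \cite[Def.\,2.7]{ros}.

\begin{definition}
A sheaf is {\em discrete} if it is represented by an \'etale $K$-group $E$ with $E(K_s)$ finitely generated. A sheaf $\mathscr{F}$ is {\em almost-representable} if there is a surjection of sheaves $G \to \mathscr{F}$ with discrete kernel, where $G$ is a smooth $K$-group with $\pi_0(G)$ finitely generated.
\end{definition}

\begin{lemma}
\label{discrete}
Let $E$ be a discrete sheaf.
\begin{itemize}
\item[(i)] Every subsheaf and every quotient of $E$ is discrete.
\item[(ii)] Let $0 \to E \to H \to G \to 0$ be an exact sequence of sheaves, where $G$ is a smooth $K$-group with $\pi_0(G)$ finitely generated. Then $H$ is represented by a smooth $K$-group, \'etale over $G$, with $\pi_0(H)$ finitely generated. In particular, $H$ is discrete if $G$ is.
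\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $E' \subset E$ be a subsheaf, and let $T \to E$ be a section of $E'$ with $T$ smooth and connected. Then $T$ maps smoothly onto a component $C$ of $E$. The map $T \to C$ has sections \'etale locally, so the inclusion $C \to E$ is itself a section of $E'$. Thus $E'$ is represented by a union of components of $E$, and is discrete. So is $E/E'$, by (D).

(ii) Over an \'etale cover of $G$, the sheaf $H$ becomes the product of that cover with $E$. By (F), $H$ is represented by a scheme \'etale over $G$. The image of $H^0$ is an open subgroup of $G^0$, so it is all of $G^0$. Hence $E(K_s) \to \pi_0(H) \to \pi_0(G)$ is exact, and $\pi_0(H)$ is finitely generated.
\end{proof}

\begin{lemma}
\label{open}
Let $X$ be a regular $K$-scheme of finite type and $V \subset X$ a dense open subscheme. The restriction map $\Pic^+_{X/K} \to \Pic^+_{V/K}$ is surjective with discrete kernel. If either of these sheaves is almost-representable, then so is the other.
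\end{lemma}

\begin{proof}
For $T$ smooth and affine, $X \times T$ is regular and Noetherian. So $\Pic(X \times T) \to \Pic(V \times T)$ is surjective, with kernel generated by the prime divisors that do not meet $V \times T$. In particular, the map of sheaves is surjective. Call its kernel $E$.

Let $\Lambda$ be the discrete sheaf attached to the Galois module of divisors on $X_{K_s}$ supported outside $V_{K_s}$. The rule $D \mapsto \calO(D)$ defines a homomorphism $\Lambda \to E$, which we claim is surjective. Choose a finite separable extension $K'/K$ such that the prime divisors $D_i$ of $X_{K'}$ outside $V_{K'}$ are geometrically irreducible over $K'$. Working \'etale locally, we may assume that $T$ is a connected affine $K'$-scheme. Each $D_i \times_{K'} T$ is then irreducible, and it is reduced because it is smooth over $D_i$. These are exactly the prime divisors of $X \times T$ outside $V \times T$, which proves the claim. By Lemma \ref{discrete}(i), $E$ is discrete.

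If $q\colon G \to \Pic^+_{X/K}$ exhibits $\Pic^+_{X/K}$ as almost-representable, then $G \to \Pic^+_{V/K}$ is surjective. Its kernel is an extension of $E$ by $\ker(q)$, and is discrete by Lemma \ref{discrete}(ii). Conversely, suppose that $q\colon G \to \Pic^+_{V/K}$ exhibits $\Pic^+_{V/K}$ as almost-representable. The fiber product of $G$ and $\Pic^+_{X/K}$ over $\Pic^+_{V/K}$ is an extension of $G$ by $E$. By Lemma \ref{discrete}(ii), it is a smooth $K$-group with finitely generated component group. It surjects onto $\Pic^+_{X/K}$ with kernel $\ker(q)$.
\end{proof}

\section{Almost-representability of the restricted Picard functor}
\label{mainsection}

In this section we prove Theorem \ref{main}. The geometric content is in the following statement.

\begin{theorem}
\label{almostrep}
If $X$ is a regular $K$-scheme of finite type, then $\Pic^+_{X/K}$ is almost-representable.
\end{theorem}

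\begin{proof}
The functor $\Pic^+_{X/K}$ is the product of the corresponding functors for the components of $X$, so we may assume that $X$ is integral.

\medskip
\noindent {\em Step 1: the choice of a model.} Take a projective closure of a nonempty affine open subscheme of $X$, and let $\Xb$ be its normalization. Apply (A) to an irreducible component of $\Xb_{\Kb}$ with its reduced structure. Choose a closed point on the resulting smooth variety, and descend everything to a finite extension $L/K$. We obtain a smooth projective geometrically connected $L$-scheme $\Yb$, a point $y \in \Yb(L)$, and a surjective, generically finite $K$-morphism $f\colon \Yb \to \Xb$.

Let $U \subset \Xb$ be the largest regular open subscheme over which $f$ is finite flat, and put $Y := f^{-1}(U)$. The local ring of $\Xb$ at a point of codimension at most one is a field or a discrete valuation ring. Over this ring $f$ is flat, because $\Yb$ is integral and $f$ is dominant. Being flat, proper and generically finite there, it is finite there. These properties spread out to a neighborhood, so the complement of $U$ has codimension at least two, and \S\ref{descentsection} applies to $U$. The schemes $X$ and $U$ share a dense open subscheme. By Lemma \ref{open}, it suffices to show that $\Pic^+_{U/K}$ is almost-representable.

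\medskip
\noindent {\em Step 2: line bundles on $\Yb$.} For any $K$-scheme $T$ we have $\Yb \times T = \Yb \times_L T_L$. Call a line bundle on this scheme {\em rigidified} when it is equipped with a trivialization along $y \times_L T_L = T_L$. Put $Q := \Pic_{\Yb/L}$. By (B) and (C), rigidified line bundles have no nontrivial automorphisms and are parametrized by the $K$-group $P := \R_{L/K}(Q)$. In particular, there is a universal one on $\Yb \times P$.

The group $P(\Kb) = Q(L \otimes_K \Kb)$ maps to a finite power of $\pi_0(Q)$, with kernel $\R_{L/K}(Q^0)(\Kb)$. This kernel has finite image in $\pi_0(P)$, because $\R_{L/K}(Q^0)$ is of finite type. Hence $\pi_0(P)$ is finitely generated.

Since $T_L \to T$ is finite, every line bundle on $\Yb \times T$ can be rigidified Zariski locally on $T$. Two rigidifications differ by a unit on $T_L$, and so define isomorphic objects. Therefore $P = \Pic^+_{\Yb/K}$ as sheaves. Lemma \ref{open}, applied to $Y \subset \Yb$, now shows that
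\begin{equation}
\label{restrict}
P \longrightarrow \Pic^+_{Y/K} \quad \text{is surjective with discrete kernel.}
\end{equation}

\medskip
\noindent {\em Step 3: adding descent data.} For any $K$-scheme $T$, let $H(T)$ be the group, under tensor product, of isomorphism classes of triples $(\mathscr{M}, \mathscr{L}, \alpha)$. Here $\mathscr{M}$ is a rigidified line bundle on $\Yb \times T$, $\mathscr{L}$ is a line bundle on $U \times T$, and
\[
\alpha\colon f^*\mathscr{L} \xrightarrow{\ \sim\ } \mathscr{M}|_{Y \times T}.
\]
Because $\mathscr{M}$ has no nontrivial automorphisms, $H \to P$ is the functor of Proposition \ref{descent} for $S = P$ and the restriction of the universal bundle to $Y \times P$. So $H$ is a $K$-group of finite type over $P$, and $\pi_0(H)$ is finitely generated.

Forgetting $\alpha$ gives a homomorphism of sheaves
\[
\rho\colon H \longrightarrow P \times \Pic^+_{U/K}.
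\]
Its image is the fiber product $G$ of $P$ and $\Pic^+_{U/K}$ over $\Pic^+_{Y/K}$. Indeed, a pair lies in $G$ exactly when, \'etale locally on $T$, it comes from bundles $\mathscr{M}$ and $\mathscr{L}$ for which some $\alpha$ exists. By (\ref{restrict}), the projection $G \to \Pic^+_{U/K}$ is surjective with discrete kernel. It remains to represent $G$ by a smooth $K$-group with finitely generated component group.

\medskip
\noindent {\em Step 4: the kernel of $\rho$.} The rings $A := \Gamma(U, \calO_U) \subset B := \Gamma(Y, \calO_Y)$ are finite over $K$ by Lemma \ref{sections}. For any $K$-scheme $T$, the units on $U \times T$ and on $Y \times T$ are thus the $T$-points of $\R_{A/K}(\Gm)$ and of $\R_{B/K}(\Gm)$. These two groups are open in affine spaces, hence smooth and of finite type. Consider the homomorphism of $K$-groups
\[
u\colon \R_{B/K}(\Gm) \longrightarrow H, \qquad b \mapsto (\calO, \calO, b).
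\]
A section of $H$ lies in $\ker(\rho)$ exactly when it has this form \'etale locally. So $\ker(\rho)$ is the sheaf-theoretic image of $u$.

Over any $K$-scheme $T$, the triple $(\calO, \calO, b)$ is trivial exactly when $b$ comes from a unit on $U \times T$. The scheme-theoretic kernel of $u$ is therefore the smooth group $\R_{A/K}(\Gm)$. By (D), the sheaf $\ker(\rho)$ is represented by the smooth closed subgroup
\[
N := \R_{B/K}(\Gm)/\R_{A/K}(\Gm) \subset H.
\]
By (D) again, $G$ is the sheaf defined by the $K$-group $H/N$. By (E), it is represented by a smooth closed subgroup of $H/N$. The component group of this subgroup is finitely generated because $\pi_0(H)$ is.
\end{proof}

The remaining assertions of Theorem \ref{main} hold for every almost-representable sheaf. We first put the kernel in the required form.

\begin{lemma}
\label{normalform}
Every almost-representable sheaf is isomorphic to $G'/E'$, where $G'$ is a smooth $K$-group with $\pi_0(G')$ finitely generated, and $E' \subset (G')^t$ is discrete with $E'(K_s)$ free.
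\end{lemma}

\begin{proof}
Start from a presentation $G/E$. Put $M := E(K_s)$ and $M_0 := M \cap G^0(K_s)$. The Galois group acts on $M$ through a finite quotient, so averaging gives an equivariant projection $M \otimes \Q \to M_0 \otimes \Q$. Let $N \subset E$ be the \'etale subgroup corresponding to the kernel of $M \to M_0 \otimes \Q$.

The intersection $N(K_s) \cap M_0$ is the torsion subgroup of $M_0$, and is finite. So each component of $G_{K_s}$ contains only finitely many points of $N$, and $N \to G$ is a closed immersion. By (D), $G' := G/N$ is a smooth $K$-group with finitely generated component group, and $G/E = G'/E'$ for $E' := E/N$. The group $E'(K_s)$ is finitely generated and embeds in $M_0 \otimes \Q$, so it is free. Every element of $M$ has a positive multiple in $N(K_s) + M_0$, so $E' \subset (G')^t$.
\end{proof}

\begin{proposition}
\label{unique}
For $i = 1, 2$, let $q_i\colon G_i \to \mathscr{F}$ be a surjection of sheaves, where $G_i$ is a smooth $K$-group with $\pi_0(G_i)$ finitely generated, and $E_i := \ker(q_i)$ is discrete with $E_i(K_s)$ free. There is a unique homomorphism $\psi\colon G_1^0 \to G_2^0$ with $q_2 \circ \psi = q_1|_{G_1^0}$, and $\psi$ is an isomorphism.
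\end{proposition}

\begin{proof}
The sheaf $H := G_1 \times_{\mathscr{F}} G_2$ is an extension of $G_1$ by $E_2$. By Lemma \ref{discrete}(ii), it is a smooth $K$-group, and $H^0 \to G_1^0$ is \'etale and surjective. The kernel of this map is \'etale and of finite type, hence finite. It lies in the torsion-free group $E_2$, so it vanishes. Thus $H^0 \xrightarrow{\sim} G_1^0$, and by symmetry $H^0 \xrightarrow{\sim} G_2^0$. These isomorphisms give $\psi$. Two choices of $\psi$ differ by a homomorphism from the connected group $G_1^0$ to the \'etale group $E_2$, and such a homomorphism is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{almostrep}, the sheaf $\Pic^+_{X/K}$ is almost-representable. Lemma \ref{normalform} gives a presentation $G/E$ with $E \subset G^t$ and $E(K_s)$ free of finite rank. Proposition \ref{unique} gives the uniqueness of $G^0$.
\end{proof}

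\end{document}
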